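\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1:}\ }

\begin{document}

\title{A necessary and sufficient condition for global small solutions
to quasilinear wave equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
Among the quasilinear wave equations on the line whose coefficients and source
term are analytic functions of the gradient, we determine all those for which
small localized solutions exist globally and remain small. The criterion
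compares the source term with the characteristic speed along simple waves,
and it allows dissipation degenerating to any order.

%-----------------------------------------------------------------
\section{Introduction and the results}\label{sec_intro}
%-----------------------------------------------------------------
We study small solutions $u=u(t,x)$ of
\begin{align}
&\pa_t^2u+2b(\pa u)\pa_t\pa_xu-c(\pa u)\pa_x^2u=F(\pa u),
 &&(t,x)\in(0,\infty)\times\R,\label{eq}\\
&u(0,x)=u_0(x),\quad \pa_tu(0,x)=u_1(x), &&x\in\R,\label{data}
\end{align}
where $\pa u=(\pa_tu,\pa_xu)$. The real functions $b$, $c$, $F$ are smooth on
an open neighborhood $\Omega$ of $0\in\R^2$, with $b^2+c>0$ and $F(0)=0$.
Linear terms in $F$ are allowed. For the sake of applications we also admit
the friction terms
\begin{align}
F(\pa u)=-a|\pa_tu|^{m-1}\pa_tu,\qquad a>0,\quad m=2,3,\ldots,
\label{friction}
\end{align}
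provided that $c(0)>0$. By a classical solution on $[0,T]$ we mean a solution
$u\in C^2([0,T]\times\R)$ such that $\pa u$ stays in a compact subset of
$\Omega$ and $\pa^2u$ is bounded.

We first describe the background. In higher dimensions free waves decay, so
only the first few Taylor coefficients of the nonlinearity matter for small
data. For semilinear equations in the plane, for instance, global existence
follows from the quadratic null condition together with Agemi's sign condition
on the cubic part (see \cite{Hos}, \cite{KMS}, \cite{Kub}). On the line there
is no decay, and terms of every order can destroy the solution.
The relevant quantities are as follows. Let
$\lambda_\pm=b\pm\sqrt{b^2+c}$ be the characteristic speeds, and define the
simple wave curves $\gamma_\pm$ by
\[
\gamma_\pm'(z)=\pm\bigl(\lambda_\pm(\gamma_\pm(z)),-1\bigr),
\qquad \gamma_\pm(0)=0.
\]
For small $|z|$ we put
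\[
\Lambda_\pm(z)=\lambda_\pm(\gamma_\pm(z)),\qquad
P_\pm(z)=-F(\gamma_\pm(z)).
\]

Three situations are well understood. If $F\equiv0$ and one of
$\Lambda_\pm-\Lambda_\pm(0)$ vanishes to finite order, small solutions develop
singularities (Lax~\cite{Lax}, John~\cite{J}, Klainerman--Majda~\cite{KM},
Li--Zhou--Kong~\cite{LZK}). If $\Lambda_\pm$ are constant and $P_\pm\equiv0$,
small localized solutions are global. These two assumptions are known as weak
linear degeneracy and the matching condition (\cite{LZK}, \cite{Kon2};
see also \cite{Zho}), and they correspond to the null conditions of
Nakamura~\cite{Nak}, Luli--Yang--Yu~\cite{LYY} and Zha~\cite{Zha}.
Finally, $P_\pm'(0)>0$ means that both families of waves are linearly damped.
This is the setting of the global existence theorems of Nishida~\cite{Nis} and
Hanouzet--Natalini~\cite{HN} under the Shizuta--Kawashima condition.

Outside these situations, the available results concern particular classes of
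equations. Systems with linear damping and an undamped family are treated in
\cite{MN}, \cite{QW}. Decay under nonlinear damping is studied in \cite{CSZ},
\cite{WY} when the principal part is linear. Closest to our subject are the
papers of Kong~\cite{Kon1} and Zhang~\cite{Zhn} on global existence and
blow-up for certain quasilinear systems with higher order dissipative terms.
This leaves a basic question:
{\em For exactly which $b$, $c$, $F$ are the small localized solutions of
\eqref{eq} global and small for all time?}
We know of no earlier answer. We shall see that it is given by the following
condition: there is a constant $K>0$ such that, for both signs,
\begin{align}
|\Lambda_\pm'(z)|\le KP_\pm'(z)\quad\mbox{for all small }|z|.
\tag{{\bf D}}
\end{align}
Writing $\|\phi\|_*=\|\phi\|_{W^{1,\infty}(\R)}+\|\phi\|_{L^1(\R)}$,
we can state our results.

\begin{thm}\label{thm_global}
Assume $({\bf D})$. There exist $\eps_0>0$ and $C>0$ such that, if
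$u_0\in C^2$, $u_1\in C^1$ and $\|(u_1,u_0')\|_*\le\eps\le\eps_0$, then
\eqref{eq}--\eqref{data} has a unique global classical solution, and
\begin{align}
\|\pa u(t)\|_*\le C\eps,\qquad t\ge0.\label{bound}
\end{align}
If moreover $\nabla F(0)=0$ and $|P_\pm(z)|\ge a|z|^m$ near $z=0$ for some
$a>0$ and $m\ge2$, then
\begin{align}
\|\pa u(t)\|_{L^2}\le\frac{C\eps}{(1+\eps^{m-1}t)^{1/(2m-2)}},
\qquad t\ge0.\label{decay}
\end{align}
\end{thm}

\begin{thm}\label{thm_break}
Let $(\Lambda,P)$ be one of the pairs $(\Lambda_\pm,P_\pm)$. Suppose that one
of the following holds with some $a\ne0$ and some positive integer $k$ or $m$:
\begin{itemize}
\item[$({\bf S})$] $\Lambda(z)-\Lambda(0)=az^k+O(|z|^{k+1})$ and
$P'(z)=O(|z|^k)$.
\item[$({\bf G})$] $P(z)=az^m+O(|z|^{m+1})$ and
$\Lambda(z)-\Lambda(0)=O(|z|^m)$, where $m$ is even or $a<0$.
\end{itemize}
Then there exist $f,g\in C_0^\infty(\R)$ and $C,\delta>0$ such that the
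following is true for $(u_0,u_1)=(\eps f,\eps g)$ and all small $\eps>0$.
In the case $({\bf S})$, there is no classical solution on $[0,\eps^{-k}]$.
In the case $({\bf G})$, a classical solution on $[0,T]$ can satisfy
$|\pa u|\le\delta$ only if $T\le C\eps^{1-m}$ when $m\ge2$, and only if
$T\le C\log(1/\eps)$ when $m=1$.
\end{thm}

\begin{cor}\label{cor_main}
Let $b$, $c$, $F$ be real analytic. Denote by
$k_\pm,m_\pm\in\{1,2,\ldots,\infty\}$ the vanishing orders at $z=0$ of
$\Lambda_\pm-\Lambda_\pm(0)$ and $P_\pm$, respectively. Then the following are
equivalent:
\begin{itemize}
\item[$({\bf a})$] For any $f,g\in C_0^\infty(\R)$ and $\delta>0$, the data
$(\eps f,\eps g)$ generate a global classical solution with $|\pa u|\le\delta$
whenever $\eps>0$ is small enough.
\item[$({\bf b})$] The condition $({\bf D})$ holds.
\item[$({\bf c})$] For each sign, $m_\pm\le k_\pm$; and if $m_\pm<\infty$, then
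$m_\pm$ is odd and the leading coefficient of $P_\pm$ is positive.
\end{itemize}
\end{cor}

Indeed, ({\bf c}) clearly implies ({\bf b}), which implies ({\bf a}) by
Theorem~\ref{thm_global}. If ({\bf c}) fails for one sign, we have ({\bf S})
when $k_\pm<m_\pm$ and ({\bf G}) otherwise, so ({\bf a}) fails by
Theorem~\ref{thm_break}.

\begin{rmk}
The bound $|\pa u|\le\delta$ cannot be omitted from ({\bf a}). For example,
$\pa_t^2u-\pa_x^2u=\sin^2(\pa_tu)$ satisfies ({\bf G}), and its solutions are
global merely because the nonlinearity is globally Lipschitz. In the
$C^\infty$ class, ({\bf D}) is sufficient without any assumption of finite
order, but we do not claim that it is necessary for flat functions.
\end{rmk}

\begin{rmk}
The condition ({\bf D}) restricts $b$, $c$, $F$ only through their behavior
along two curves. No decreasing energy is assumed, arbitrary null forms may
be present in $F$, and the two families may be damped to different orders.
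The results apply equally to any strictly hyperbolic $2\times2$ system of
balance laws containing a conservation law whose density and flux can be taken
as the unknowns, since such a system has the form \eqref{system} below.
\end{rmk}

\begin{rmk}
The idea of weighing the order of the damping against that of the speeds should
be credited to \cite{Kon1}, \cite{Zhn}. We have not compared their hypotheses
with ours in detail, and we claim no priority for particular power-like
damping terms which they may cover. Our contribution is the criterion for
general equations of the form \eqref{eq}.
\end{rmk}

The paper is arranged as follows. Section~\ref{sec_L1} fixes the notation and
states an $L^1$ estimate. Section~\ref{sec_key} contains two lemmas on the
behavior of the solution along one characteristic.
Theorems~\ref{thm_global} and \ref{thm_break} are proved in
Sections~\ref{sec_global} and \ref{sec_break}, and examples are discussed in
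Section~\ref{sec_ex}. The $L^1$ estimate is established in
Section~\ref{sec_last}.

%-----------------------------------------------------------------
\section{An $L^1$ estimate under ({\bf D})}\label{sec_L1}
%-----------------------------------------------------------------
In terms of $(v,w)=\pa u$, the equation \eqref{eq} is equivalent to
\begin{align}
\pa_tv+2b\,\pa_xv-c\,\pa_xw=F,\qquad \pa_tw-\pa_xv=0.\label{system}
\end{align}
We use the classical local theory for strictly hyperbolic systems with $C^1$
coefficients (\cite{HW}, \cite{LY}): $C^1$ data which belong to
$W^{1,\infty}$ and take values in a compact subset of $\Omega$ generate a
unique $C^1$ solution, on a time interval depending only on their norm and on
this compact set. The value at a point is determined by the data between the
feet of the two backward characteristics. Note that $F\in C^{1,1}$ in all the
cases we consider.

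Put $\Delta=\lambda_+-\lambda_-$, $\Delta_0=\Delta(0)$ and
$D_\pm=\pa_t+\lambda_\pm\pa_x$. The integral curves of $D_\pm$ are called the
$\pm$ characteristics. From \eqref{system} we get
$D_\pm v+\lambda_\mp D_\pm w=F$. Let $r(v,w)$ be the smooth function near the
origin which is constant along the vector field $(\lambda_-,-1)$ and satisfies
$r(\gamma_+(z))=\int_0^z\Delta(\gamma_+(z'))\,dz'$. Define $s(v,w)$ in the same
way with the signs exchanged. Then
\[
dr=\alpha\,(dv+\lambda_-dw),\qquad ds=\beta\,(dv+\lambda_+dw),
\]
with smooth $\alpha,\beta$ such that $\alpha=1$ on $\gamma_+$ and $\beta=1$ on
$\gamma_-$. Hence
\begin{align}
D_+r=\alpha F,\qquad D_-s=\beta F.\label{diag}
\end{align}
From now on we use $(r,s)$ as coordinates on a neighborhood of a small square
$Q=\{|r|\le\delta_0,\ |s|\le\delta_0\}$. The number $\delta_0$ will be
reduced finitely many times, depending only on the equation. The curves
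$\gamma_+$ and $\gamma_-$ are the axes $\{s=0\}$ and $\{r=0\}$. We set
\[
p_+(r)=-F(r,0),\quad p_-(s)=-F(0,s),\quad
\ell_+(r)=\lambda_+(r,0),\quad \ell_-(s)=\lambda_-(0,s).
\]
These differ from $P_\pm$, $\Lambda_\pm$ by an increasing change of parameter.
Thus ({\bf D}) reads
\begin{align}
|\ell_\pm'|\le Kp_\pm'\quad\mbox{on }[-\delta_0,\delta_0],\label{D2}
\end{align}
and it implies $rp_+(r)\ge0$ and $sp_-(s)\ge0$. The reflection $x\mapsto-x$
exchanges $r$ with $s$ and the sign $+$ with $-$. Every estimate along $+$
characteristics therefore has a mirror image along $-$ characteristics.

For a classical solution on $[0,T]$ with $\pa u\in Q$, we define
\begin{align*}
M(T)&=\sup_{0\le t\le T}\int_\R(|r|+|s|)\,dx
+\sup_{\Gamma_+}\int_{\Gamma_+}|s|\,dt+\sup_{\Gamma_-}\int_{\Gamma_-}|r|\,dt,\\
E(t)&=\int_\R(r^2+s^2)\,dx,
\end{align*}
where $\Gamma_\pm$ runs over the $\pm$ characteristics in $[0,T]\times\R$.
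The letter $C$ and the symbol $O$ involve constants depending only on the
equation.

\begin{lem}\label{lem_L1}
Assume $({\bf D})$. There is $\mu_0>0$ with the following property. Let $u$ be a
classical solution on $[0,T]$ such that $\pa u(0)$ has compact support,
$\|\pa u(0)\|_*\le\eps\le\mu_0$, $\pa u\in Q$ and $M(T)\le\mu_0$. Then
\begin{align}
M(T)\le C\eps.\label{mass}
\end{align}
If $\nabla F(0)=0$, we also have, for $0\le t_0\le t_1\le T$,
\begin{align}
E(t_1)+\int_{t_0}^{T}\!\!\int_\R\bigl(rp_+(r)+sp_-(s)\bigr)\,dx\,dt
\le CE(t_0).\label{energy}
\end{align}
\end{lem}

This is where the failure of the matching condition has to be overcome. By
\eqref{diag}, a damped wave of one family produces a wave of the other family,
whose $L^1$ norm equals, to leading order, the amount it has lost. Such
reflections may recur indefinitely, so the $L^1$ balance must be kept very
accurately. We give the proof in Section~\ref{sec_last}, and first draw the
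consequences.

%-----------------------------------------------------------------
\section{Key lemmas}\label{sec_key}
%-----------------------------------------------------------------
Let $u$ be a classical solution on $[0,T]$, and let $x=X(t,y)$ be the $+$
characteristic with $X(0,y)=y$. Its Jacobian $J=\pa_yX$ is positive. In this
section we fix $y$ and suppose that $\pa u\in Q$ along this characteristic.
All functions are evaluated on it, a dot stands for $d/dt$, and
\[
\theta=|s|+|p_+(r)|.
\]
The first lemma does not require ({\bf D}). It combines Lax's integrating
factor \cite{Lax} with the familiar device of replacing a Riccati equation by a
linear system.

\begin{lem}\label{lem_ode}
There are $C^1$ functions $j(t)$ and $\zeta(t)$ such that
\begin{align}
j=(1+O(|s|))J,\quad \tfrac34J\le j\le\tfrac43J,\quad
\zeta=J\pa_xr+O(|s|j),\label{jz}
\end{align}
and
\begin{align}
\dot r&=-p_+(r)+O(|s|),\label{ode_r}\\
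\frac{dj}{dt}&=\ell_+'(r)\zeta+O\bigl(\theta(j+|\zeta|)\bigr),\label{ode_j}\\
\dot\zeta&=-p_+'(r)\zeta+O\bigl(\theta(j+|\zeta|)\bigr).\label{ode_z}
\end{align}
\end{lem}

\begin{proof}
Write $\lambda=\lambda_+$ and $G=\alpha F$. Since $G(r,0)=-p_+(r)$, we have
\eqref{ode_r}. Put $Z=J\pa_xr$. Differentiating the integrated forms of
$\dot X=\lambda$ and $\dot r=G$ with respect to $y$, we find that $J$ and $Z$
are $C^1$ in $t$, with
\[
\dot J=\lambda_rZ+\lambda_sJ\pa_xs,\qquad \dot Z=G_rZ+G_sJ\pa_xs.
\]
By \eqref{diag}, $\pa_xs=(\dot s-\beta F)/\Delta$. To remove $\dot s$, we
introduce
\[
h(r,s)=\exp\Bigl(-\int_0^s\frac{\lambda_s}{\Delta}(r,s')\,ds'\Bigr),\qquad
\Psi(r,s)=\int_0^s\frac{G_s}{h\Delta}(r,s')\,ds'.
\]
Then $h=1+O(|s|)$ and $\Psi=O(|s|)$, and we may assume $3/4\le h\le4/3$ on $Q$.
An integration by parts in $s'$ shows that $\Psi\in C^1$, also in the case
\eqref{friction}. The functions $j=hJ$ and $\zeta=Z-\Psi j$ satisfy \eqref{jz}
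and
\begin{align*}
\frac{dj}{dt}&=h\lambda_rZ
+\Bigl(\frac{\alpha h_r}{h}-\frac{\beta\lambda_s}{\Delta}\Bigr)Fj,\\
\dot\zeta&=G_rZ-(\alpha\Psi_r+\beta\Psi_s)Fj-\Psi\frac{dj}{dt}.
\end{align*}
It remains to insert $F=O(\theta)$, $Z=\zeta+O(|s|j)$,
$\lambda_r=\ell_+'(r)+O(|s|)$ and $G_r=-p_+'(r)+O(|s|)$.
\end{proof}

\begin{lem}\label{lem_char}
Assume $({\bf D})$, and suppose that
\[
\bigl(|r|+|s|+|\pa_xr|\bigr)\big|_{t=0}+\int_0^T|s|\,dt\le\mu.
\]
If $\mu$ is small enough, independently of $T$, then on $[0,T]$ we have
\[
|r|+\int_0^T|p_+(r)|\,dt\le C\mu,\qquad
|\pa_xr|\le C(\mu+|s|),\qquad \tfrac12\le J\le2.
\]
\end{lem}

\begin{proof}
Since $rp_+(r)\ge0$, \eqref{ode_r} gives
$\frac{d}{dt}|r|\le-|p_+(r)|+C|s|$ almost everywhere. This proves the first
estimate, and hence $\int_0^T\theta\,dt\le C\mu$. Next, set
$\mathcal N=|j-1|+K|\zeta|$. By \eqref{ode_j}, \eqref{ode_z} and \eqref{D2},
\[
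\dot{\mathcal N}
\le\bigl(|\ell_+'(r)|-Kp_+'(r)\bigr)|\zeta|+C\theta(1+\mathcal N)
\le C\theta(1+\mathcal N)
\]
almost everywhere. As $\mathcal N(0)\le C\mu$, Gronwall's inequality yields
$\mathcal N\le C\mu$. The other two estimates now follow from \eqref{jz}.
\end{proof}

%-----------------------------------------------------------------
\section{Proof of Theorem~\ref{thm_global}}\label{sec_global}
%-----------------------------------------------------------------
Suppose first that $(u_1,u_0')$ has compact support. Let $T^*$ be the supremum
of all $T$ such that a classical solution exists on $[0,T]$ with $\pa u\in Q$
and $M(T)\le\mu_0$. For small $\eps$ we have $T^*>0$. If $T<T^*$,
Lemma~\ref{lem_L1} gives $M(T)\le C\eps$. We can then apply
Lemma~\ref{lem_char} and its mirror image, with $\mu=C\eps$, to every
characteristic. This yields $|r|+|s|\le C\eps$, and then
$|\pa_xr|+|\pa_xs|\le C\eps$. Hence \eqref{bound} holds on $[0,T^*)$. If $T^*$
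were finite, the local theory would extend the solution beyond $T^*$, and the
conditions $\pa u\in Q$, $M\le\mu_0$ would persist for a while by continuity.
Therefore $T^*=\infty$.

We turn to \eqref{decay}. H\"older's inequality gives
$\|\phi\|_{L^2}^{2m}\le\|\phi\|_{L^1}^{m-1}\|\phi\|_{L^{m+1}}^{m+1}$. From
\eqref{mass} and the lower bound for $|P_\pm|$ we obtain
\[
E(t)^m\le C\eps^{m-1}\int_\R\bigl(rp_+(r)+sp_-(s)\bigr)\,dx.
\]
So \eqref{energy} shows that $Y(t)=\int_t^\infty E(t')^m\,dt'$ satisfies
$Y\le C\eps^{m-1}E$. Thus $Y'\le-(C\eps^{m-1})^{-m}Y^m$, and integration gives
$Y(t)\le C\eps^mt^{-1/(m-1)}$. Using \eqref{energy} once more, we have
$tE(2t)^m\le CY(t)$, whence
\[
E(t)\le C\eps\,t^{-1/(m-1)}.
\]
Together with $E(t)\le CE(0)\le C\eps^2$, this is \eqref{decay}.

For general data, multiply $(u_1,u_0')$ by $\varphi(x/n)$, where
$\varphi\in C_0^\infty$ equals $1$ near the origin and $n=1,2,\ldots$. The new
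data have norm at most $C\eps$, and none of the constants above depends on the
support. The characteristic speeds are uniformly bounded, so on each compact
subset of $[0,\infty)\times\R$ the corresponding solutions of \eqref{system}
coincide for large $n$. Their limit is the required solution, and it inherits
\eqref{bound} and \eqref{decay} by Fatou's lemma.
\qed

%-----------------------------------------------------------------
\section{Proof of Theorem~\ref{thm_break}}\label{sec_break}
%-----------------------------------------------------------------
By reflection we may take the sign $+$. We write $p=p_+$, $\ell=\ell_+$ and
$\lambda_0=\lambda_+(0)$. The pair $(\ell,p)$ satisfies ({\bf S}) or ({\bf G}),
with a leading coefficient of the same sign, again denoted by $a$. Put $n=k+1$
in the case ({\bf S}) and $n=m$ in the case ({\bf G}), so that
$|p(r)|\le C|r|^n$. We work in a strip behind the wave front, where no
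assumption on the other family is needed.

Let $0<\omega\le1$, and let $\rho\in C_0^\infty(\R)$ satisfy $|\rho|\le1$ and
$\rho=0$ on $[\omega,\infty)$. Both will be specified later, and the constants
$C$ do not depend on them. Take $f\in C_0^\infty(\R)$ with
$f(x)=\Delta_0^{-1}\int_x^\infty\rho(y)\,dy$ for $x\ge-1$, and put
$g=-\lambda_0f'$. The linear parts of $r$ and $s$ are $v+\lambda_-(0)w$ and
$v+\lambda_0w$. Hence, at $t=0$ and for $x\ge0$,
\begin{align}
r=\eps\rho+O(\eps^2),\qquad \pa_xr=\eps\rho'\,(1+O(\eps)),\qquad s=O(\eps^2).
\label{init}
\end{align}

Suppose that a classical solution exists on $[0,T]$. It vanishes for
$x\ge\omega+\lambda_0t$. The $+$ characteristics with $0\le y\le\omega$ fill
the strip
\[
\Sigma_t=\{(t',x)\,;\ 0\le t'\le t,\ X(t',0)\le x\le\omega+\lambda_0t'\},
\]
whose width at time $t$ is $W(t)=\omega+\lambda_0t-X(t,0)$. We call $t\le T$
{\em admissible} if $\pa u\in Q$ on $\Sigma_t$ and $W\le2\omega$ on $[0,t]$.
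For such $t$, let $A(t)=\max_{\Sigma_t}|r|$, and let $\bar s(t)$ be the maximum
of $|s|$ over the section of the strip at time $t$.

We may assume $\lambda_0-\lambda_-\ge\Delta_0/2$ on $Q$. A backward $-$
characteristic from a point of $\Sigma_t$ cannot cross the left boundary.
Within time $4\omega/\Delta_0$ it therefore reaches either the right boundary,
where $s=0$, or the initial line. Along it $|D_-s|\le C(|s|+|r|^n)$. By
Gronwall's inequality and \eqref{init},
$\bar s(t)\le C\omega A(t)^n+C\eps^2$, and the last term is absent when
$t>4/\Delta_0$. Consequently
\begin{align}
\int_0^t\bar s\,dt'\le C\omega\int_0^tA^n\,dt'+C\eps^2.\label{strip_s}
\end{align}
Since $W'=\lambda_0-\lambda_+$ on the left boundary, we also have
\begin{align}
|W(t)-\omega|\le
\int_0^t\Bigl(\max_{|r|\le A(t')}|\ell(r)-\ell(0)|+C\bar s(t')\Bigr)dt'.
\label{strip_W}
\end{align}

\step{The case (S)}
Take $\omega=1$ and $T=\tau\eps^{-k}$, where $0<\tau\le1$. As long as $t$ is
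admissible and $A(t)\le2\eps$, we have $\bar s\le C\eps^2$, and
\eqref{ode_r}, \eqref{init}--\eqref{strip_W} give
\begin{align}
|r-\eps\rho(y)|+\int_0^t\theta\,dt'\le C(\tau+\eps)\eps,\qquad
|W-1|+\int_0^t|p'(r)|\,dt'\le C(\tau+\eps)
\label{S1}
\end{align}
along each $+$ characteristic in the strip. If $\tau$ and $\eps$ are small,
independently of $\rho$, then $|r-\eps\rho(y)|\le\eps/4$ and $W\le3/2$. By
continuity, $T$ is admissible and these estimates hold on $[0,T]$.

Let $\sigma=\sgn a$, and choose $\rho$ with $\rho(1/2)=1/2$ and
$\rho'(1/2)=-\sigma L$, where $L\ge1$. We assume $L\eps\le1$ and follow the
characteristic from $y=1/2$. On it $\eps/4\le r\le\eps$, so
$\sigma\ell'(r)\ge a_1\eps^{k-1}$ with $a_1>0$ depending only on the equation.
Put $\xi=-\sigma\zeta/(L\eps)$. By \eqref{jz} and \eqref{init}, both $\xi(0)$
and $j(0)$ are $1+O(\eps)$. As long as $j\le2$ and $1/2\le\xi\le2$, it follows
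from \eqref{ode_j}, \eqref{ode_z} and \eqref{S1} that
\[
|\xi(t)-1|\le C(\tau+\eps),\qquad
j(t)\le1+C\eps-\tfrac12a_1L\eps^kt.
\]
We fix $\tau$ so small, independently of $L$, that these inequalities strictly
improve the assumed bounds for small $\eps$. They then hold on $[0,T]$.
With $L=\max\{1,4/(a_1\tau)\}$ we get $j(T)<0$ for small $\eps$, which
contradicts $J>0$.

\step{The case (G)}
Suppose that $|\pa u|\le\delta$ on $[0,T]\times\R$, where $\delta$ is so small
that this implies $\pa u\in Q$. Put $\chi(r)=|r|$ if $m$ is odd, and
$\chi(r)=\max\{-r\sgn a,0\}$ if $m$ is even. Let $a_1=|a|/2$. By ({\bf G}) and
\eqref{ode_r}, almost everywhere along each $+$ characteristic in the strip,
\begin{align}
\frac{d}{dt}\chi(r)\ge a_1\chi(r)^m-C\bar s,\qquad
\frac{d}{dt}\bigl(|r|-\chi(r)\bigr)\le C\bar s.\label{G1}
\end{align}
Choose $\rho$ with $\chi(\rho)=|\rho|$ and $\max_{[0,\omega]}|\rho|=1$. Let
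$N(t)$ be the maximum of $\chi(r)$ over the section of the strip at time $t$.
It is Lipschitz continuous, and $N(0)\ge\eps/2$. Comparison with a
characteristic on which the maximum is attained gives
$N'\ge a_1N^m-C\bar s$ almost everywhere. We set
\[
\Phi(t)=N(0)+a_1\int_0^tN^m\,dt',\qquad
H(t)=C\int_0^t\bar s\,dt'+C\eps^2,
\]
with $C$ large enough. Then $N\ge\Phi-H$, and $N(t')\le N(t)+H(t)$ for
$t'\le t$. By \eqref{init} and \eqref{G1}, we also have $|r|-\chi(r)\le H(t)$
on $\Sigma_t$. Since $|r|$ equals either $\chi(r)$ or $|r|-\chi(r)$, it follows
that $A\le N+H$.

As long as $t$ is admissible and $A\le2N$ on $[0,t]$, \eqref{strip_s} yields
\[
H\le C\omega\int_0^tN^m\,dt'+C\eps^2\le\frac{\Phi}{4},
\]
once $\omega$ is fixed small enough and $\eps$ is small. Hence
\[
N\ge\tfrac34\Phi\ge3H,\qquad A\le\tfrac43N.
\]
Moreover, since $\ell(r)-\ell(0)=O(|r|^m)$, \eqref{strip_W} gives
$|W-\omega|\le C\Phi\le CN\le C\delta$. We fix $\delta$ with
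$C\delta\le\omega/2$. By continuity, all these estimates hold on $[0,T]$. In
particular,
\[
\Phi'\ge a_1\bigl(\tfrac34\Phi\bigr)^m,\qquad
\frac{\eps}{2}\le\Phi\le C\delta\qquad\mbox{on }[0,T].
\]
Integrating this inequality, we obtain the asserted bounds for $T$.
\qed

%-----------------------------------------------------------------
\section{Remarks on some examples}\label{sec_ex}
%-----------------------------------------------------------------
We illustrate the criterion by three families of equations. In (1) and (3),
$c$ depends only on $w=\pa_xu$, $c(0)=1$, and $c-1$ vanishes at $0$ to finite
order $k$. Then $\gamma_\pm(z)=(\int_0^z\sqrt{c(\mp z')}\,dz',\mp z)$, and
$|\Lambda_\pm'(z)|$ is comparable to $|z|^{k-1}$.

\begin{itemize}
\item[(1)]
For
\[
\pa_t^2u-c(\pa_xu)\pa_x^2u=-a|\pa_tu|^{m-1}\pa_tu,\qquad a>0,\ m=1,2,\ldots,
\]
the derivatives $P_\pm'(z)$ are comparable to $|z|^{m-1}$. So ({\bf D}) holds
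if $m\le k$, and ({\bf S}) holds if $m>k$. The nonlinear string,
$c(w)=(1+w^2)^{-3/2}$, has $k=2$. Quadratic drag of any strength gives global
small solutions with $\|\pa u(t)\|_{L^2}=O(t^{-1/2})$, whereas cubic damping
does not prevent breakdown. For a genuinely nonlinear gas, $k=1$, and
quadratic friction is already too weak.

\item[(2)]
For $\pa_t^2u-\pa_x^2u=F(\pa u)$, the condition ({\bf D}) says that $F(z,-z)$
and $F(z,z)$ are non-increasing near $z=0$. Take
\[
F=(\pa_tu)^2-(\pa_xu)^2+(\pa_tu)^3-2(\pa_xu)^2\pa_tu.
\]
Then $P_\pm(z)=z^3$, so small solutions are global and
$\|\pa u(t)\|_{L^2}=O(t^{-1/4})$. On the other hand, every solution
independent of $x$ with $\pa_tu>0$ blows up. Thus the $L^1$ norm cannot be
removed from the assumption of Theorem~\ref{thm_global}.

\item[(3)]
In
\[
\pa_t^2u-c(\pa_xu)\pa_x^2u=-(\pa_tu+\pa_xu)-(\pa_tu)^3,
\]
the linear term damps only one family. We have $P_-'(0)=2$ and
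$P_+'(z)=\sqrt{c(-z)}-1+3z^2+O(|z|^3)$. Hence ({\bf D}) holds for $k\ge3$, and
({\bf S}) holds for $k=1,2$.
\end{itemize}

%-----------------------------------------------------------------
\section{Proof of Lemma~\ref{lem_L1}}\label{sec_last}
%-----------------------------------------------------------------
We split the conserved density $w$ into two entropies, one for each family,
and estimate their absolute values. Entropies cut off along a level line of a
Riemann invariant are known from compensated compactness (\cite{Ser},
\cite{PT}). The cancellation between the two source terms resembles the one
behind $L^1$ contraction for semilinear relaxation systems \cite{Nat}, and the
exponential weight in Step~3 is a variant of Nirenberg's transformation for the
quadratic null form.

We write $M=M(T)$ and $\mu=\eps+M$. If $\mu_0$ is small, Lemma~\ref{lem_char}
shows that
\begin{align}
|r|+\int_0^T|p_+(r)|\,dt\le C\mu,\qquad \tfrac12\le J\le2\label{apriori}
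\end{align}
along every $+$ characteristic, and the mirror estimates hold as well. We put
$\iota=r^2|s|+|r|s^2$ if $\nabla F(0)=0$, and $\iota=0$ otherwise.

\step{Step 1}
We prove \eqref{energy} and
\begin{align}
\int_0^T\!\!\int_\R\iota\,dx\,dt\le C\eps^2.\label{interaction}
\end{align}
Only the case $\nabla F(0)=0$ has to be considered. Then
$|\alpha F+p_+(r)|\le C|s|(|r|+|s|)$, so
\begin{align}
D_+(r^2)+2rp_+(r)\le C\iota.\label{r2}
\end{align}
Fix $t_0$, and set $I=\int_{t_0}^T\int_\R\iota\,dx\,dt$ and
\[
\mathcal E_+=\int_\R\sup_{t_0\le t\le T}r(t,X(t,y))^2\,dy
+\int_{t_0}^T\!\!\int_\R rp_+(r)\,dx\,dt.
\]
Let $\mathcal E_-$ be its mirror image. All three are finite because $\pa u$
has compact support. We integrate \eqref{r2} along each characteristic and then
in $y$. Since $dx=J\,dy$, \eqref{apriori} gives
$\mathcal E_+\le C(E(t_0)+I)$. The same change of variables gives
\[
\int_{t_0}^T\!\!\int_\R r^2|s|\,dx\,dt
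\le2\,\mathcal E_+\sup_{\Gamma_+}\int_{\Gamma_+}|s|\,dt\le2M\mathcal E_+.
\]
Adding the mirror estimates, we obtain
\[
\mathcal E_++\mathcal E_-\le C(E(t_0)+I),\qquad
I\le2M(\mathcal E_++\mathcal E_-).
\]
For small $\mu_0$ it follows that
$\mathcal E_++\mathcal E_-+I\le CE(t_0)$. This implies \eqref{energy}, and also
\eqref{interaction} since $E(0)\le C\eps^2$.

\step{Step 2}
We construct the entropies. A pair $(\eta,q)$ of functions on $Q$ is an entropy
pair if
\begin{align}
\pa_rq=\lambda_+\pa_r\eta,\qquad \pa_sq=\lambda_-\pa_s\eta.\label{pair}
\end{align}
For given $\eta$, such a $q$ exists exactly when
\begin{align}
\Delta\,\pa_r\pa_s\eta+(\pa_s\lambda_+)\pa_r\eta-(\pa_r\lambda_-)\pa_s\eta=0.
\label{goursat}
\end{align}
By the definition of $r$ and $s$, $(w,-v)$ is an entropy pair. The Goursat
problem for the linear equation \eqref{goursat}, with smooth data on the two
axes which agree at the origin, has a unique smooth solution on $Q$
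(see Chapter~V of \cite{CH}). Let $\eta_-$ be the solution with
\[
\eta_-(r,0)=0,\qquad \eta_-(0,s)=w(0,s),
\]
and let $q_-$ be its flux with $q_-(0,0)=0$. We define a second entropy pair
$(\eta_+,q_+)$ by
\begin{align}
w=\eta_--\eta_+,\qquad v=q_+-q_-.\label{split}
\end{align}
Then $\eta_+$ vanishes on $\{r=0\}$ and $\eta_-$ vanishes on $\{s=0\}$. By
\eqref{pair}, the same is true of $q_+$ and $q_-$, respectively. The linear
part of $w$ is $(s-r)/\Delta_0$, and therefore
\begin{align}
\begin{aligned}
(\eta_+,q_+)&=\frac{r}{\Delta_0}\bigl((1,\lambda_+(0))+O(|r|+|s|)\bigr),\\
(\eta_-,q_-)&=\frac{s}{\Delta_0}\bigl((1,\lambda_-(0))+O(|r|+|s|)\bigr),
\end{aligned}\label{expand}
\end{align}
with smooth remainders. In particular, $\eta_+$ has the sign of $r$ and
$\eta_-$ has the sign of $s$ on $Q$.

By \eqref{diag} and \eqref{pair}, each entropy pair satisfies
\[
\pa_t\eta+\pa_xq=(\alpha\pa_r\eta+\beta\pa_s\eta)F=(\pa_v\eta)F,
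\]
where $\pa_v$ is taken with $w$ fixed. The first identity in \eqref{split}
shows that $\pa_v\eta_+=\pa_v\eta_-$. We denote this function by $\nu$; it
satisfies $\nu(0)=1/\Delta_0$, so we may assume $\nu>0$ on $Q$. From
\eqref{split} we also get
\[
v\eta_++wq_+=v\eta_-+wq_-=\eta_-q_+-\eta_+q_-=:B,
\]
and \eqref{expand} gives $B=rs\,(\Delta_0^{-1}+O(|r|+|s|))$. Thus, for any
constant $\kappa$,
\begin{align}
\pa_t(e^{\kappa u}\eta_\pm)+\pa_x(e^{\kappa u}q_\pm)
=e^{\kappa u}(\nu F+\kappa B).\label{balance}
\end{align}
The right-hand side is exactly the same for the two signs.

\step{Step 3}
We choose $\kappa$ so that
\begin{align}
(\sgn r+\sgn s)(\nu F+\kappa B)\le C\iota\quad\mbox{on }Q,\label{sign}
\end{align}
with the convention $\sgn0=0$. The left-hand side vanishes where $rs<0$, so we
suppose $rs\ge0$.

In the case \eqref{friction} we have $\lambda_-(0)<0<\lambda_+(0)$. By
\eqref{split} and \eqref{expand}, $v$ has the sign of $r+s$. Hence \eqref{sign}
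holds with $\kappa=0$.

If $F$ is smooth, we can write
\[
F=-p_+(r)-p_-(s)+rsR(r,s)
\]
with a smooth $R$. Since $rs\ge0$, the sum $p_+(r)+p_-(s)$ has the sign of
$r+s$ or vanishes, and its modulus is $|p_+(r)|+|p_-(s)|$. When
$\nabla F(0)\ne0$, one of $p_\pm'(0)$ is positive. For small $\delta_0$ we then
have $|rsR|\le|p_+(r)|+|p_-(s)|$, and \eqref{sign} holds with $\kappa=0$ and
$\iota=0$. When $\nabla F(0)=0$, we take $\kappa=-R(0,0)$. Then
$\nu rsR+\kappa B=O(\iota)$, and \eqref{sign} follows again.

\step{Final step}
Subtracting a constant from $u$, we may assume
$u(t,x)=\int_{-\infty}^xw(t,x')\,dx'$. Then $|u|\le CM$, so
$1/2\le e^{\kappa u}\le2$ for small $\mu_0$. By \eqref{expand}, the functions
\[
\eta=e^{\kappa u}(|\eta_+|+|\eta_-|),\qquad
q=e^{\kappa u}(q_+\sgn r+q_-\sgn s)
\]
are Lipschitz continuous in $(t,x)$ and compactly supported, and $\eta$ is
comparable to $|r|+|s|$. The gradient of a Lipschitz function vanishes almost
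everywhere on its zero set. We may therefore multiply the two equations
\eqref{balance} by $\sgn r$ and $\sgn s$ and add them. By \eqref{sign},
\begin{align}
\pa_t\eta+\pa_xq\le C\iota\quad\mbox{almost everywhere.}\label{ineq}
\end{align}
Integrating over $[0,t]\times\R$ and using \eqref{interaction}, we find
\[
\int_\R(|r|+|s|)\,dx\le C\eps,\qquad 0\le t\le T.
\]
Integrating \eqref{ineq} instead over the region to the right of a $+$
characteristic $\Gamma_+$, we find
\begin{align}
\int_{\Gamma_+}(\lambda_+\eta-q)\,dt\le C\eps.\label{flux}
\end{align}

We need a lower bound for this integrand. By \eqref{expand},
\[
\lambda_+\eta_--q_-=s\,(1+O(|r|+|s|)).
\]
On the other hand, $\lambda_+\eta_+-q_+$ vanishes at $r=0$, and by \eqref{pair}
its derivative in $r$ is $(\pa_r\lambda_+)\eta_+$. Since \eqref{D2} gives
$|\pa_r\lambda_+|\le Kp_+'(r)+C|s|$, we have
\[
|\lambda_+\eta_+-q_+|\le C|r||p_+(r)|+Cr^2|s|.
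\]
For small $\delta_0$ it follows that
$\lambda_+\eta-q\ge\frac14|s|-C|r||p_+(r)|$. Now \eqref{flux} and
\eqref{apriori} yield
\[
\int_{\Gamma_+}|s|\,dt\le C\eps+C\mu^2.
\]
By reflection, $\int_{\Gamma_-}|r|\,dt$ obeys the same bound. Altogether,
\[
M\le C\eps+C\mu^2\le C\eps+C\mu_0(\eps+M),
\]
and \eqref{mass} follows when $\mu_0$ is small enough.
\qed

%-----------------------------------------------------------------
\end{document}
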